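\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{chtheorem}{Characterization Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}

\title{Representable semigroups and quotients of strongly flat semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A numerical semigroup is representable if it is the set of degrees occurring in the graded ring of a normal weighted homogeneous surface singularity with rational homology sphere link. Baja and L\'aszl\'o identified these semigroups with the quotients of flat semigroups.

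We give a short proof of their theorem, based on a division with remainder and on rounding rational numbers up. The same proof shows that quotients of strongly flat semigroups already suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G(a_1,\dots,a_n)$ be the set of non-negative integer combinations of the relatively prime positive integers $a_1,\dots,a_n$. The {\it Diophantine Frobenius problem} asks for the largest integer missing from it. Explicit answers are available for special families of generators, many of which are surveyed in \cite{RA}. Two such families, the {\it flat} and the {\it strongly flat} semigroups, were singled out by Raczunas and Chrz\c astowski-Wachtel \cite{RCW}.

\subsection{}
L\'aszl\'o and N\'emethi \cite{LN} connected this problem with singularity theory. A normal weighted homogeneous surface singularity $(X,0)$ has a graded coordinate ring $R_X=\oplus_{\ell\geq0}R_{X,\ell}$, whose degrees form the numerical semigroup
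$$\Se_{(X,0)}:=\{\ell\geq 0 \ | \ R_{X,\ell}\neq0\}.$$
The semigroups obtained from singularities with rational homology sphere link are called {\it representable}. By \cite{LN}, the Seifert integral homology spheres give exactly the strongly flat semigroups with at least three generators. Later work treats the genus of representable semigroups \cite{BLN1} and their relation with proportionally modular semigroups \cite{BLNa,BLN2}.

The whole class was described by Baja and L\'aszl\'o \cite{BL} as follows.

\begin{chtheorem}
The representable semigroups are precisely the quotients of flat semigroups.
\end{chtheorem}

Their proof, the only one we are aware of, has several stages. A representable semigroup is first bounded from both sides by explicit monoids. For a flat semigroup, a system of congruences produces a resolution graph for which the two bounds agree, and Veronese subrings then handle the quotients. For the converse, the Seifert invariants are perturbed inductively, one block of equal legs at a time, until their denominators are prime to each other and to the block sizes. A second system of congruences relates the perturbed graph to the graph of a flat semigroup.

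\subsection{}
The purpose of this note is to give a simpler proof. We write the semigroups in the form
$$\Se(x)=\{\ell\geq0 \ | \ \lfloor \ell x_1\rfloor+\dots+\lfloor \ell x_d\rfloor\geq0\},\qquad x_i\in\Q,\quad x_1+\dots+x_d>0,$$
with no normalization imposed on the $x_i$. Two facts are then enough. First, division with remainder gives a formula of this shape for any quotient of a flat semigroup. Second, $\Se(x)$ does not change when each $x_i$ is rounded up to a fraction with a large prime denominator. After this rounding the same formula can be read backwards, so it serves for both implications. The two-sided bounds, the two systems of congruences, the separate treatment of quotients and the induction are no longer needed.

Since equal entries are rounded separately, we also obtain a sharper statement, which appears to be new: {\it every representable semigroup is a quotient of a strongly flat semigroup.}

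\vspace{0.2cm}
Both facts have precedents. Reduction modulo the common divisor of all generators but one is classical, see Johnson \cite{J} and Brauer and Shockley \cite{BS}. The strongly flat case of Lemma \ref{lem:div} is essentially contained in the work of Can and Karakurt \cite[Thm. 4.1]{CK} and in \cite[Thm. 4.1.1]{LN}, and the identity (\ref{eq:div}) is a counterpart of the one behind the upper bound of \cite[3.3]{BL}. The idea of perturbing the Seifert invariants, together with the estimate that we use for it, is due to Baja and L\'aszl\'o \cite[5.1]{BL}. Bogart, O'Neill and Woods \cite{BOW} likewise enlarge a cone slightly, without filling any gap of a semigroup, in order to present that semigroup as a quotient.

None of these results is assumed below. We quote only Pinkham's description of the graded ring, which turns the definition of representability into an inequality and is also the starting point of \cite{BL}.

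\subsection{}
Section \ref{s:prel} fixes the definitions. Section \ref{s:flat} computes the quotients of a flat semigroup. Section \ref{s:char} contains the rounding step and the proof of the main result (Theorem \ref{thm:main}), followed by an example and some remarks.

\section{Preliminaries}\label{s:prel}

\subsection{Flat semigroups and quotients}
We write $\N=\Z_{\geq0}$. A numerical semigroup is a submonoid $\Se\subset\N$ with finite complement. Its {\it quotient} by an integer $k\geq1$ is $\Se/k:=\{\ell\in\N \ | \ k\ell\in\Se\}$.

Let $a_1,\dots,a_n$ ($n\geq2$) be positive integers with $\gcd(a_1,\dots,a_n)=1$, and set
$$q_i:=\gcd(a_j \ | \ j\neq i),\qquad q:=q_1\cdots q_n.$$
Each $a_i$ is prime to $q_i$ and divisible by every other $q_j$. Hence the $q_i$ are pairwise relatively prime, and there are positive integers $s_i$ such that
\begin{equation}\label{eq:s}
q_ia_i=s_iq.
\end{equation}

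\begin{definition}[\cite{RCW}, cf. {\cite[2.1]{BL}}]
The system $a_1,\dots,a_n$ is {\it flat} if some $s_i$ equals $1$, and {\it strongly flat} if every $s_i$ equals $1$. A numerical semigroup is (strongly) flat if its minimal system of generators is so. The semigroup $\N$ counts as strongly flat, and for it we use the system $1,1$.
\end{definition}

\begin{example}\label{ex:primes}
Let $p_1,\dots,p_n$ be distinct primes with product $p$, and put $a_i:=p/p_i$. Then $q_i=p_i$ and $s_i=1$. The system is minimal, because $a_i$ is its only member not divisible by $p_i$. Thus $G(p/p_1,\dots,p/p_n)$ is strongly flat.
\end{example}

\subsection{Representable semigroups}

\subsubsection{\bf Pinkham's formula}
We use the following standard facts from \cite{P}. A normal weighted homogeneous surface singularity $(X,0)$ with rational homology sphere link has normalized Seifert invariants $Sf=(-b_0;(\al_i,\w_i)_{i=1}^d)$, with one pair for each leg of its star-shaped resolution graph. They are integers satisfying
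$$0<\w_i<\al_i,\qquad \gcd(\al_i,\w_i)=1,\qquad e:=-b_0+\sum_i\w_i/\al_i<0,$$
and all such data occur. Moreover, $\dim R_{X,\ell}=\max\{0,1+N(\ell)\}$, where $N(\ell):=b_0\ell-\sum_i\lceil \ell\w_i/\al_i\rceil$. Consequently,
$$\Se_{(X,0)}=\{\ell\in\N \ | \ N(\ell)\geq0\}.$$
One may either require $d\geq3$ or allow fewer legs, cf. \cite[3.2]{BL}. Our proof covers both conventions: it accepts any $d$, and it produces representatives with $d\geq3$.

\subsubsection{\bf Dropping the normalization}\label{ss:dict}
We call a vector $x=(x_1,\dots,x_d)$ of rational numbers {\it admissible} if $\sum_ix_i>0$, and we set
$$\Se(x):=\Big\{\ell\in\N \ \Big| \ \sum_i\lfloor \ell x_i\rfloor\geq0\Big\}.$$
This set contains all large integers, since $\sum_i\lfloor \ell x_i\rfloor>\ell\sum_ix_i-d$. The rule $\lfloor -t\rfloor=-\lceil t\rceil$ translates between the two notations.
\begin{itemize}
\item[(i)] Given Seifert invariants, the vector $x=(b_0,-\w_1/\al_1,\dots,-\w_d/\al_d)$ has sum $-e>0$, and $\Se_{(X,0)}=\Se(x)$.
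\item[(ii)] Given an admissible $x\in(\Q\setminus\Z)^d$, put $b_0:=\sum_i\lceil x_i\rceil$ and write $\lceil x_i\rceil-x_i=\w_i/\al_i$ in lowest terms. Then $e=-\sum_ix_i<0$ and $N(\ell)=\sum_i\lfloor \ell x_i\rfloor$. Hence $\Se(x)$ is representable, with $d$ legs.
\end{itemize}

\section{Quotients of flat semigroups}\label{s:flat}

\subsection{}
In this section $a_1,\dots,a_n$ is a flat system, not necessarily minimal, and $G:=G(a_1,\dots,a_n)$. Membership in $G$ can be read off from any integer combination of the generators.

\begin{lemma}\label{lem:div}
For all $u_1,\dots,u_n\in\Z$ one has
$$\sum_iu_ia_i\in G\iff\sum_is_i\lfloor u_i/q_i\rfloor\geq0.$$
\end{lemma}

\begin{proof}
Denote the first sum by $m$ and the second by $\nu$. Write $u_i=q_i\lfloor u_i/q_i\rfloor+r_i$ with $0\leq r_i<q_i$. By (\ref{eq:s}),
\begin{equation}\label{eq:div}
m=\nu q+\sum_ir_ia_i.
\end{equation}
Flatness gives $q=q_ja_j\in G$ for some $j$. Hence $\nu\geq0$ implies $m\in G$.

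For the converse, note that $m\equiv r_ia_i \pmod{q_i}$ and that $a_i$ is prime to $q_i$. So $m$ determines every $r_i$, and by (\ref{eq:div}) it determines $\nu$ as well. If $m\in G$, we may therefore compute $\nu$ from an expression of $m$ with all $u_i\geq0$, which gives $\nu\geq0$.
\end{proof}

Below, $s\times t$ stands for the entry $t$ repeated $s$ times.

\begin{cor}\label{cor:quot}
If $u_1,\dots,u_n\in\Z$ and $k:=\sum_iu_ia_i>0$, then
$$G/k=\Se\Big(s_1\times\frac{u_1}{q_1},\dots,s_n\times\frac{u_n}{q_n}\Big),$$
and the vector on the right is admissible.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:div} to $k\ell=\sum_i(\ell u_i)a_i$. By (\ref{eq:s}) the entries of the vector add up to $k/q>0$.
\end{proof}

\begin{example}
For $G(6,15,20)$ one has $(q_i)_i=(5,2,3)$ and $(s_i)_i=(1,1,2)$. From $1=6+15-20$ we get $G(6,15,20)=\Se(\frac15,\frac12,-\frac13,-\frac13)$. By \ref{ss:dict}(ii) this corresponds to $Sf=(-2;(5,4),(2,1),2\times(3,1))$, one of the canonical representatives found in \cite[4.1]{BL}.
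\end{example}

\section{The proof of the characterization}\label{s:char}

\subsection{Rounding to prime denominators and the main theorem}
In order to read Corollary \ref{cor:quot} from right to left we need pairwise relatively prime denominators. The next lemma provides them.

\begin{lemma}\label{lem:round}
Let $x\in\Q^d$ be admissible. For all sufficiently large primes $p_1,\dots,p_d$, the vector $y$ with entries $y_i:=(\lfloor p_ix_i\rfloor+1)/p_i$ is admissible, has no integer entry, and satisfies $\Se(y)=\Se(x)$.
\end{lemma}

\begin{proof}
Let $\al\geq1$ be a common denominator of the $x_i$, and let $M\geq1$ be such that $\Se(x)$ contains every integer $\ell>M$. Take $p_i>\al M$.

Since $y_i>x_i$, the vector $y$ is admissible and $\Se(y)\supset\Se(x)$. So both sets contain $0$ and every $\ell>M$. For $1\leq\ell\leq M$, the bound $y_i-x_i\leq1/p_i$ gives
$$\lfloor\ell x_i\rfloor\leq\ell x_i<\ell y_i<\ell x_i+1/\al\leq\lfloor\ell x_i\rfloor+1.$$
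Thus $\lfloor\ell y_i\rfloor=\lfloor\ell x_i\rfloor$, and the two sets agree in this range too. The case $\ell=1$ also shows that $y_i\notin\Z$.
\end{proof}

\begin{theorem}\label{thm:main}
For a numerical semigroup $\Se$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Se$ is representable;
\item[(b)] $\Se$ is a quotient of a strongly flat semigroup;
\item[(c)] $\Se$ is a quotient of a flat semigroup.
\end{itemize}
\end{theorem}

\begin{proof}
Each condition implies that $\Se=\Se(x)$ for some admissible $x$. For (a) this is \ref{ss:dict}(i). For (b) and (c) it is Corollary \ref{cor:quot}, since every $k\geq1$ is an integer combination of the relatively prime generators.

Conversely, let $\Se=\Se(x)$ with $x\in\Q^d$ admissible. By appending zero entries we may assume that $d\geq3$. By Lemma \ref{lem:round} we may further assume that $x_i=u_i/p_i\notin\Z$, with integers $u_i$ and distinct primes $p_i$. Then (a) holds by \ref{ss:dict}(ii). Put $p:=p_1\cdots p_d$ and $k:=\sum_iu_i\,p/p_i=p\sum_ix_i>0$. Corollary \ref{cor:quot}, applied to the strongly flat system of Example \ref{ex:primes}, gives
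\begin{equation}\label{eq:final}
\Se=G(p/p_1,\dots,p/p_d)/k.
\end{equation}
This proves (b), and hence (c).
\end{proof}

\begin{example}
The semigroup $G(3,4,5)$ is not flat. It equals $\Se(\frac13,\frac13,-\frac13)$: the sum of the floors is $0,-1,-1$ at $\ell=0,1,2$, and it grows by $1$ when $\ell$ grows by $3$. Here $\al=3$ and $M=2$, so the primes $7,11,13$ are large enough. They give $y=(\frac37,\frac4{11},-\frac4{13})$ and $k=3\cdot143+4\cdot91-4\cdot77=485$. Therefore
$$G(3,4,5)=G(143,91,77)/485.$$
\end{example}

\subsection{Further remarks}
The proof also controls the number of generators. Suppose that $\Se\neq\N$ has Frobenius number $f_\Se$ and a representative with $d\geq2$ legs. In \ref{ss:dict}(i) the integer entry $b_0$ may be merged with the next one, which leaves a vector of length $d$. Hence (\ref{eq:final}) holds, with a suitable $k$, for {\it any} $d$ distinct primes larger than $\mathrm{lcm}(\al_1,\dots,\al_d)\cdot f_\Se$. For $d=2$ this presents $\Se$ as a quotient of a semigroup with two generators, in agreement with \cite[Thm. 4.2.3]{BLN2}.

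We do not address the question, discussed in \cite{BL,BLNa}, of whether every numerical semigroup is representable. By Theorem \ref{thm:main} and its proof, it is the same as asking whether every numerical semigroup has the form (\ref{eq:final}).

\end{document}
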